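\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\cb}{\mathbb{U}}
\newcommand{\distr}{\mathscr{D}}
\newcommand{\DD}{\mathscr{F}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Qz}{\mathcal{I}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\gd}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Horn}{\mathsf{H}}
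\newcommand{\dist}{\mathsf{d}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dst}{dist}

\title{The geodesic cost without equiregularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Agrachev, Barilari and Rizzi define the curvature of an optimal control problem through an expansion $\QQ_\lam(t)=t^{-2}\Qz_\lam+\frac13\RR_\lam+O(t)$, valid along ample geodesics. They prove that $\Qz_\lam\geq\id$ and find its spectrum when the geodesic is also equiregular. We compute $\Qz_\lam$ along every ample geodesic by an explicit product formula. This gives the optimal upper bound $\Qz_\lam\leq(n-k+1)^2\,\id$, where $n$ is the dimension and $k$ the rank. It also gives a necessary and sufficient condition for the equiregular formula to hold. We then find all the spectra that occur for a given growth vector: their logarithms fill a convex polytope of Horn type. Finally, we show that ampleness cannot be weakened. Along any non-ample sub-Riemannian geodesic with $k\geq2$, a flat perturbation of the structure makes $\QQ_\lam(t)$ exceed any prescribed rate of growth.
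\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the leading term of the expansion that defines curvature in \cite{ABR}. We compute it wherever that expansion was established, and we show that the hypothesis under which it was established is optimal. We explain the phenomenon in dimension three before turning to the general case.

Let $\gamma$ be a geodesic of a sub-Riemannian manifold $(M,\distr)$, leaving $x_0$ with covector $\lam$, and let $c_t(x)=-\frac1{2t}\dist^2(x,\gamma(t))$. The point $x_0$ is critical for $\dot c_t=\partial_tc_t$. The Hessian of $\dot c_t$ at $x_0$, restricted to $\distr_{x_0}$, defines a symmetric operator $\QQ_\lam(t)$. For a contact structure in dimension three, $t^2\QQ_\lam(t)$ tends to an operator with eigenvalues $1$ and $4$.

What happens at a point where the contact condition degenerates? In the Martinet structure, a geodesic crossing the singular plane has growth vector $\{2,2,3\}$ at the crossing and $\{2,3\}$ nearby. The limit still exists, but the eigenvalue $4$ is replaced by $9/4$. Both numbers come from polynomial approximation in $L^2[0,1]$:
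\[
4=\dst(1,\R s)^{-2},\qquad \tfrac94=\dst(1,\R s^2)^{-2}.
\]
In higher rank the monomials become vector-valued, and the angles between their directions enter the answer.

\medskip
Consider now an affine optimal control problem on an $n$-dimensional manifold, with control bundle $\cb$ of rank $r$ and distribution $\distr$. A geodesic $\gamma$ has a flag $\distr_{x_0}=\DD^1\subset\DD^2\subset\dots\subset T_{x_0}M$. We write $k_i=\dim\DD^i$, $d_i=k_i-k_{i-1}$ and $k=k_1=d_1\geq1$. The geodesic is \emph{ample} if $\DD^m=T_{x_0}M$ for some $m$. It is \emph{equiregular} if the numbers $k_i$ stay constant when the base point moves along $\gamma$. The main theorem of \cite{ABR} states that along an ample geodesic $t^2\QQ_\lam(t)$ is smooth up to $t=0$, and
\begin{equation}\label{eq:exp}
\QQ_\lam(t)=\frac1{t^2}\Qz_\lam+\frac13\RR_\lam+O(t),\qquad \Qz_\lam\geq\id .
\end{equation}
The operator $\RR_\lam$ is the curvature. If $\gamma$ is also equiregular, the $d_i$ are the column lengths of a Young diagram with rows $n_1,\dots,n_k$, and by \cite[Thm.~B]{ABR}
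\begin{equation}\label{eq:young}
\spec\Qz_\lam=\{n_1^2,\dots,n_k^2\},\qquad \tr\Qz_\lam=\gd_\lam:=\sum_{i=1}^m(2i-1)d_i .
\end{equation}

Without equiregularity the growth vector is not enough, and we use a finer invariant. Differentiation along $\gamma$ defines surjective maps $\sigma_i:\cb_{x_0}\to\DD^i/\DD^{i-1}$, and the Lagrangian makes $\cb_{x_0}$ a Euclidean space. We call the sequence of subspaces
\[
W_i=(\ker\sigma_i)^\perp\subset\cb_{x_0},\qquad \dim W_i=d_i,\qquad i=1,\dots,m,
\]
the \emph{symbol} of $\gamma$. The space $W_1$ is canonically isometric to $\distr_{x_0}$. Along an equiregular geodesic the $W_i$ are nested. In general they can be in any position.

From the symbol we build orthogonal projections $P_2,\dots,P_m$ of $\cb_{x_0}$. Start from $B_1(a)=\id$ and set, for $i=2,\dots,m$ and $a\geq0$,
\begin{equation}\label{eq:rec}
\im P_i=B_{i-1}(i-1)\,W_i,\qquad B_i(a)=\Big(\id-\frac{2i-1}{a+i}P_i\Big)B_{i-1}(a).
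\end{equation}
The factor containing $P_i$ is invertible unless $a=i-1$. Hence $B_{i-1}(i-1)$ is invertible and $P_i$ has rank $d_i$. The operator that governs \eqref{eq:exp} is $G=B_m(0)^{-1}$, that is
\begin{equation}\label{eq:G}
G=G_2G_3\cdots G_m,\qquad G_i=\id-\frac{2i-1}{i-1}P_i .
\end{equation}

\medskip
The proof of \eqref{eq:young} in \cite{ABR} uses the canonical frame of Zelenko and Li \cite{ZL}, which requires equiregularity. The same assumption is made in later work on this curvature, such as \cite{ABP,BR,Grong,Munive}. Munive \cite{Munive} showed that it fails at infinitely many times along certain ample geodesics of the Engel and Cartan groups. For a general ample geodesic, \cite[Sec.~6.4]{ABR} obtains $\Qz_\lam$ as a block of the inverse of a graded limit matrix. That limit is our starting point; to our knowledge the block had not been evaluated.

We evaluate it with a vector-valued form of M\"untz's distance formula. The tools for this step are classical: the isometry associated with Hardy's operator \cite{BHS} and Blaschke--Potapov products \cite{Potapov}. See \cite{FL} for the scalar correspondence between M\"untz spaces and model spaces. The classification of spectra rests on the solution of Thompson's conjecture by Klyachko \cite{Kl2}, in the real form of Alekseev, Meinrenken and Woodward \cite{AMW}. On the negative side, Rizzi and Zhang \cite{RZ} recently built a smooth structure on $\R^4$ in which the sub-Laplacian of the squared distance is unbounded along a line. They use a function whose rescalings almost saturate the Cauchy--Schwarz inequality. Theorem~\ref{t:D} relies on the same mechanism. Its content is that the mechanism can be inserted along \emph{every} non-ample geodesic, with any rate, without changing the jet of the structure.

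\subsection{Structure of the paper}
Part~\ref{p:1} contains the definitions, the basic properties of the symbol, and the consequences of the main theorems, with examples. The main theorems are proved in Part~\ref{p:2}. The results of matrix analysis that we quote are stated in Appendix~\ref{a:matrix}.

\subsection{Statements of the main theorems}
Ampleness and equiregularity always refer to $t=0$. We identify $\distr_{x_0}$ with $W_1$.

\begin{maintheorem}\label{t:A}
Let $\gamma$ be an ample geodesic with initial covector $\lam$. Then
\begin{equation}\label{eq:main}
\langle\Qz_\lam^{-1}w|w\rangle=|G^{-1}w|^2,\qquad \forall\,w\in W_1 .
\end{equation}
In particular
\begin{equation}\label{eq:bounds}
\id\leq\Qz_\lam\leq\prod_{i\geq2,\ d_i>0}\Big(\frac i{i-1}\Big)^2\,\id\leq(n-k+1)^2\,\id ,
\end{equation}
and both upper bounds are optimal. If $\dim\distr$ is constant along $\gamma$, then $\Qz_\lam=GG^*|_{W_1}$ and
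\begin{equation}\label{eq:det}
\det\Qz_\lam=\prod_{i=2}^m\Big(\frac i{i-1}\Big)^{2d_i}=4^{\,n-k}\prod_{i\geq2}\Big(1-\frac1{i^2}\Big)^{2(n-k_i)} .
\end{equation}
\end{maintheorem}

The last bound in \eqref{eq:bounds} does not involve the step $m$, which can be arbitrarily large in a fixed dimension. The next result gives the exact range of validity of \eqref{eq:young}.

\begin{maintheorem}\label{t:B}
Let $\gamma$ be an ample geodesic. Then
\[
\tr\Qz_\lam\leq\min\big\{\gd_\lam,\ (n-k+1)^2+k-1\big\}.
\]
Moreover, the following are equivalent:
\begin{itemize}
\item[(i)] $\tr\Qz_\lam=\gd_\lam$;
\item[(ii)] $d_1\geq\dots\geq d_m$, and $\spec\Qz_\lam=\{n_1^2,\dots,n_k^2\}$ with $n_a=\#\{i: d_i\geq a\}$;
\item[(iii)] $W_1\supset W_2\supset\dots\supset W_m$.
\end{itemize}
\end{maintheorem}

Let $d_1,\dots,d_m\in\{0,\dots,r\}$, with $d_1\geq1$. Denote by $\Horn_r(d_1,\dots,d_m)\subset\R^{d_1}$ the set of spectra, in non-increasing order, of the upper left $d_1\times d_1$ blocks of the matrices
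\begin{equation}\label{eq:sum}
\sum_{i=2}^m2\log\Big(\frac i{i-1}\Big)\,Q_i ,
\end{equation}
where $Q_i$ ranges over the orthogonal projections of $\R^r$ of rank $d_i$.

\begin{maintheorem}\label{t:C}
The set $\Horn_r(d_1,\dots,d_m)$ is a convex polytope. Consider all ample geodesics with increments $d_1=k,d_2,\dots,d_m$, in all problems whose control bundle has rank $r$.
\begin{itemize}
\item[(i)] The ordered spectra of the operators $\log\Qz_\lam$ are exactly the points of $\Horn_r(k,d_2,\dots,d_m)$.
\item[(ii)] Restrict to non-constant sub-Riemannian geodesics, with $k\geq2$. Then $d_i\leq r-1$ for $i\geq2$, and the ordered spectra of $\log\Qz_\lam$ are exactly the points of $\Horn_{r-1}(k-1,d_2,\dots,d_m)\times\{0\}$.
\end{itemize}
In both cases every point is attained by a system with polynomial vector fields on $\R^n$. For distributions of constant rank the same statements hold with $r=k$.
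\end{maintheorem}

The family $\QQ_\lam(t)$ is defined along every strongly normal geodesic, and one may hope that \eqref{eq:exp} holds in this generality. This fails near every non-ample geodesic.

\begin{maintheorem}\label{t:D}
Let $\gamma$ be a unit-speed sub-Riemannian geodesic which is not ample, and assume $\dim\distr_{x_0}\geq2$. Let $\psi:(0,1]\to(0,+\infty)$ be continuous. Then there is a smooth sub-Riemannian structure near $x_0$, with the same infinite jet at $x_0$, for which $\gamma$ is a strongly normal geodesic with the same initial covector, and
\[
\limsup_{t\to0^+}\frac{\|\QQ_\lam(t)\|}{\psi(t)}=+\infty .
\]
\end{maintheorem}

Ampleness depends only on $\lam$ and on the jet of the structure at $x_0$. Thus, for $k\geq2$, it is the weakest condition on these data that guarantees \eqref{eq:exp}, or indeed any bound on $\QQ_\lam(t)$.

\subsection{The Martinet structure}\label{s:martinet}
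The Martinet structure on $\R^3$ has the orthonormal frame
\[
X=\partial_x,\qquad Y=\partial_y+\frac{x^2}2\partial_z .
\]
The geodesic $\gamma(t)=(t,0,0)$ has $(d_1,d_2,d_3)=(2,0,1)$, with $W_2=0$ and $W_3=\R Y$. Hence $G=\id-\frac52P_3$ and $\Qz_\lam=\diag(1,9/4)$ in the basis $X,Y$. This can be checked directly. By Proposition~\ref{p:gram}, the Hessian of $c_t$ at the origin is $-C(t)^{-1}$, where
\[
C(t)=\begin{pmatrix}t&0&0\\0&t&t^3/6\\0&t^3/6&t^5/20\end{pmatrix}.
\]
The upper left $2\times2$ block of $C(t)^{-1}$ is $t^{-1}\diag(1,9/4)$. Here $\tr\Qz_\lam=13/4$, while $\gd_\lam=7$.

\part{Statements of the results}\label{p:1}

\section{General setting}\label{s:setting}

We work in the framework of \cite[Ch.~2]{ABR}. An affine control system is a fibrewise affine smooth map $f:\cb\to TM$. In a local frame of $\cb$ it reads
\[
\dot x=f(x,u)=f_0(x)+\sum_{a=1}^ru_af_a(x),
\]
and $\distr_x$ is the span of $f_1(x),\dots,f_r(x)$. We assume that the fields $(\mathrm{ad}f_0)^jf_a$, for $j\geq0$ and $a\geq1$, are bracket generating. The cost is $\int L(x,u)\,dt$, where $L$ is smooth and superlinear in $u$, and $L_{uu}>0$. We denote by $S_t(x,y)$ the value function, computed among curves that stay in a fixed relatively compact neighbourhood of $x_0$. The Hamiltonian is
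\[
H(p,x)=\max_u\big(\langle p,f(x,u)\rangle-L(x,u)\big),
\]
and the maximum is attained at a unique control $\bar u(p,x)$, which is smooth.

A \emph{geodesic} is the projection $\gamma(t)$ of a trajectory $\lam(t)=e^{t\vec H}(\lam)$. Its control is $u(t)=\bar u(\lam(t))$. It is \emph{strongly normal} if the linearisation of the system along $\gamma$ is controllable on $[0,t]$ for every $t>0$. Ample geodesics are strongly normal \cite[Props.~3.6 and 3.12]{ABR}. We use the following regularity result.

\begin{theorem}[{\cite[Thm.~2.19, Lemma~2.20, Prop.~4.3]{ABR}}]\label{t:smooth}
Let $\gamma$ be strongly normal and $t>0$ small. Then the value function is smooth near $(t,x_0,\gamma(t))$. For $(x,y)$ near $(x_0,\gamma(t))$ there is a unique minimizer from $x$ to $y$ in time $t$. It is a geodesic, with initial covector $-\partial_xS_t$ and final covector $\partial_yS_t$, and it is $\gamma$ when $(x,y)=(x_0,\gamma(t))$.
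\end{theorem}

The \emph{geodesic cost} is $c_t(x)=-S_t(x,\gamma(t))$. Since $d_{x_0}c_t=\lam$ for all $t$, the Hessian $d^2_{x_0}\dot c_t$ is well defined. The space $\distr_{x_0}$ is the image of the matrix $H_{pp}$ at $\lam$, and it carries the inner product $\langle H_{pp}\eta|H_{pp}\eta\rangle=\eta^*H_{pp}\eta$. The symmetric operator $\QQ_\lam(t)$ is defined by $\langle\QQ_\lam(t)v|v\rangle=d^2_{x_0}\dot c_t(v)$ for $v\in\distr_{x_0}$.

The sub-Riemannian case corresponds to $f_0=0$ and $L=\frac12|u|^2$. Then $S_t=\dist^2/2t$, and the inner product above is the sub-Riemannian one.

\section{Flag and symbol of a geodesic}\label{s:symbol}

Fix a chart at $x_0$ and a local frame of $\cb$. Along $(\gamma(t),u(t))$ set
\[
A(t)=\frac{\partial f}{\partial x},\qquad F(t)=\frac{\partial f}{\partial u},\qquad \nabla=\frac d{dt}-A(t).
\]
The operator $\nabla$ acts on vector fields along $\gamma$ and does not depend on the chart. As in \cite[Secs.~3.2 and 3.4]{ABR}, $\DD^i(t)$ is the span of the columns of $\nabla^jF(t)$ for $0\leq j<i$. We write $k_i(t)=\dim\DD^i(t)$, and we omit $t$ when $t=0$. We give $\cb_{x_0}$ the inner product $L_{uu}(x_0,u(0))$.

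\begin{definition}
For $i\geq1$ define the surjective linear map
\[
\sigma_i:\cb_{x_0}\to\DD^i/\DD^{i-1},\qquad \sigma_i(w)=\nabla^{i-1}F(0)\,w\bmod\DD^{i-1}.
\]
The \emph{symbol} of $\gamma$ is the sequence of subspaces $W_i=(\ker\sigma_i)^\perp$.
\end{definition}

The next lemma is the computation of \cite[Sec.~3.3]{ABR}.

\begin{lemma}\label{l:inv}
Let $E(t)$ and $\Psi(t)$ be smooth matrices, with $\Psi(t)$ invertible. If $(A,F)$ is replaced by $(A+FE,F\Psi)$, the flag is unchanged and $\sigma_i$ is replaced by $\sigma_i\circ\Psi(0)$.
\end{lemma}

\begin{proof}
The new derivative is $\wt\nabla Y=\nabla Y-FEY$, and $\nabla(Y\Theta)=(\nabla Y)\Theta+Y\dot\Theta$. By induction there are smooth matrices $\Theta_{jl}$ such that
\[
\wt\nabla^j(F\Psi)=(\nabla^jF)\Psi+\sum_{l<j}(\nabla^lF)\Theta_{jl}.\qedhere
\]
\end{proof}

A change of trivialization of $\cb$ acts on $(A,F)$ in this way, so the symbol is intrinsic.

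\begin{lemma}\label{l:symbol}
The symbol has the following properties.
\begin{itemize}
\item[(a)] $F(0)$ maps $W_1$ isometrically onto $\distr_{x_0}$.
\item[(b)] If $k_i(t)$ is constant near $t=0$, then $W_j\subset W_i$ for all $j\geq i$. In particular the symbol of an equiregular geodesic is nested.
\item[(c)] In the sub-Riemannian case $u(0)\in W_1$, and $u(0)\perp W_i$ for $i\geq2$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose the frame so that $L_{uu}=\id$ at $t=0$. Differentiating $H_p=f(x,\bar u)$ and $F^*p=L_u(x,\bar u)$ with respect to $p$ gives $H_{pp}=FL_{uu}^{-1}F^*$. Any $w\in W_1$ is of the form $F(0)^*\eta$. Then $F(0)w=H_{pp}\eta$ has squared norm $\eta^*H_{pp}\eta=|w|^2$. This proves (a).

For (b), let $w\in\ker\sigma_i$. Then the kernel of the matrix $(F,\nabla F,\dots,\nabla^{i-1}F)$ at $t=0$ contains a vector whose last block is $w$. This matrix has constant rank, so the vector extends to a smooth relation $\sum_{l<i}\nabla^lF(t)\,a_l(t)=0$ with $a_{i-1}(0)=w$. Applying $\nabla^{j-i}$ at $t=0$ gives $\sigma_j(w)=0$.

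For (c), note that $u(0)=F(0)^*\lam\in W_1$. Differentiating $\dot\gamma=f(\gamma,u)=Fu$ gives $\nabla(Fu)=F\dot u$, that is $(\nabla F)u\equiv0$. Applying $\nabla^{i-2}$ at $t=0$ gives $\sigma_i(u(0))=0$.
\end{proof}

\section{Geodesic cost and its asymptotics}\label{s:cons}

By Lemma~\ref{l:symbol}(b), Theorem~\ref{t:B} contains \eqref{eq:young}, and its proof uses no canonical frame. In constant rank the operator $\Qz_\lam$ also detects equiregularity.

\begin{corollary}
Let $\gamma$ be ample, and let $\dim\distr$ be constant along $\gamma$. The function $t\mapsto\det\Qz_{\lam(t)}$ is lower semicontinuous at $t=0$. It is continuous at $t=0$ if and only if $\gamma$ is equiregular.
\end{corollary}

\begin{proof}
For small $t$ we have $k_i(t)\geq k_i$ for all $i$, with equality for $i=1$ and for $i\geq m$. By \eqref{eq:det}, the ratio $\det\Qz_{\lam(t)}/\det\Qz_\lam$ equals $1$ if the growth vectors at $t$ and at $0$ agree. Otherwise it is at least $(1-m^{-2})^{-2}$.
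\end{proof}

In constant rank the growth vector always determines the determinant, but rarely the spectrum.

\begin{corollary}\label{c:rigid}
Among systems of constant rank $k$, the numbers $d_2,\dots,d_m$ determine $\spec\Qz_\lam$ if and only if at most one of them lies strictly between $0$ and $k$. For sub-Riemannian structures of constant rank $k\geq2$ the same holds with $k-1$ in place of $k$.
\end{corollary}

\begin{proof}
We apply Theorem~\ref{t:C} with $r=k$. If at most one $Q_i$ differs from $0$ and $\id$, the spectrum of \eqref{eq:sum} is fixed. In general the trace of the square of \eqref{eq:sum} is a constant plus a combination, with positive coefficients, of the numbers $\tr(Q_iQ_j)\leq\min\{d_i,d_j\}$ for $i<j$. All these bounds are attained when the images are members of one complete flag. If two of the projections are different from $0$ and $\id$, the corresponding bound can be made strict, and the trace changes.
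\end{proof}

\section{Sub-Riemannian geometry}\label{s:sr}

\subsection{Asymptotics of the sub-Laplacian}
Let $\Delta_\mu$ be the sub-Laplacian of a smooth volume $\mu$, and let $\f_t=\frac12\dist^2(\cdot,\gamma(t))$. The expansion of $\Delta_\mu\f_t$ in \cite[Thm.~C]{ABR} assumes equiregularity and constant rank. Neither assumption is needed for the following statement, which is proved in Section~\ref{s:lapl}.

\begin{proposition}\label{p:lapl}
Let $\gamma$ be an ample sub-Riemannian geodesic. There is $\beta\in\R$ such that
\[
\Delta_\mu\f_t|_{x_0}=\tr\Qz_\lam+\beta t-\tfrac13\tr\RR_\lam\,t^2+O(t^3),\qquad
\Delta_\mu\f_0|_{\gamma(t)}=\gd_\lam+O(t).
\]
\end{proposition}

Theorem~\ref{t:B} therefore compares the sub-Laplacians of $\frac12\dist^2$ at the two ends of a short segment of $\gamma$. The limit at the fixed end never exceeds the limit at the moving end. The two agree exactly when the symbol is nested.

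\subsection{Examples}

\begin{example}[Rank two]
In constant rank two, Lemma~\ref{l:symbol} gives $d_i\in\{0,1\}$ for $i\geq2$, and
\[
\spec\Qz_\lam=\Big\{1,\ \prod_{i\geq2,\ d_i=1}\Big(\frac i{i-1}\Big)^2\Big\}.
\]
Take the Engel group, with $[X_1,X_2]=X_3$ and $[X_1,X_3]=X_4$. Along a geodesic,
\[
\nabla X_1=-u_2X_3,\qquad\nabla X_2=u_1X_3,\qquad\nabla X_3=u_1X_4,\qquad\nabla X_4=0 .
\]
Where $u_1\neq0$, the growth vector is $\{2,3,4\}$ and the spectrum is $\{1,9\}$. At a simple zero of $u_1$, the growth vector is $\{2,3,3,4\}$ and the spectrum is $\{1,64/9\}$.
\end{example}

\begin{example}[Dependence on the metric]
On $\R^5$ consider the orthonormal frame
\[
X_0=\partial_x,\qquad X_1=\partial_{y_1}+x\,\partial_{z_1}+x^2\cos\theta\,\partial_{z_2},\qquad X_2=\partial_{y_2}+x^2\sin\theta\,\partial_{z_2}.
\]
The $x$-axis is a geodesic with growth vector $\{3,4,5\}$ at the origin, for every $\theta$. Here $W_2=\R X_1$ and $W_3=\R(\cos\theta\,X_1+\sin\theta\,X_2)$. By \eqref{eq:rec}, $P_3$ is the projection onto $\R(\cos\theta\,X_1+4\sin\theta\,X_2)$. The spectrum is $\{1,\alpha,9/\alpha\}$, where
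\[
\alpha+\frac9\alpha=\frac{100-90\cos^2\theta}{16-15\cos^2\theta}.
\]
The largest eigenvalue takes every value in $[4,9]$, whereas \eqref{eq:young} would give $9$. For $\theta\in(0,\pi/2]$ the distributions are linearly equivalent, so the spectrum depends on the metric.

For $\theta=0$, add $x^3\partial_{z_2}$ to $X_2$. The symbol is still nested, so \eqref{eq:young} holds, although the geodesic is no longer equiregular.
\end{example}

\part{Technical tools and proofs}\label{p:2}

\section{Jacobi curves}\label{s:jacobi}

\subsection{The Jacobi curve as a Gramian}
We work in a chart, and we choose the frame of $\cb$ so that $L_{uu}=\id$ at $t=0$. Let $H_{px}$ be the Jacobian matrix of $H_p$ with respect to $x$. All derivatives of $H$ are evaluated along $\lam(t)$. For small $t$, let $K(t)$ be the symmetric solution of
\begin{equation}\label{eq:ric}
\dot K+H_{xx}+H_{px}^*K+KH_{px}+KH_{pp}K=0,\qquad K(0)=0 .
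\end{equation}
Set $\wt A=H_{px}+H_{pp}K$, and let $\Phi$ solve $\dot\Phi=\wt A\Phi$ with $\Phi(0)=\id$. Define
\[
V(t)=\Phi(t)^{-1}F(t)L_{uu}^{-1/2},\qquad C(t)=\int_0^tV(\tau)V(\tau)^*d\tau .
\]

\begin{proposition}\label{p:gram}
The space $\DD^i$ is spanned by the columns of $V^{(j)}(0)$ for $j<i$, and $\sigma_i(w)=V^{(i-1)}(0)w\bmod\DD^{i-1}$. If $\gamma$ is strongly normal, then for small $t>0$ the matrix $C(t)$ is invertible and $\Hess_{x_0}c_t=-C(t)^{-1}$. In particular
\begin{equation}\label{eq:Q}
\langle\QQ_\lam(t)v|v\rangle=-\frac d{dt}\,v^*C(t)^{-1}v,\qquad v\in\distr_{x_0}.
\end{equation}
\end{proposition}

\begin{proof}
We have $H_{px}=A+F\,\partial_x\bar u$ and $H_{pp}=FL_{uu}^{-1}F^*$. Hence $\wt A=A+FE$ for a smooth matrix $E$. Since $V^{(j)}=\Phi^{-1}(\frac d{dt}-\wt A)^j(FL_{uu}^{-1/2})$, the first claim follows from Lemma~\ref{l:inv}.

The linearised Hamiltonian system is
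\[
\dot\xi=H_{px}\xi+H_{pp}\eta,\qquad\dot\eta=-H_{xx}\xi-H_{px}^*\eta .
\]
Put $q=\eta-K\xi$. By \eqref{eq:ric} the system becomes $\dot\xi=\wt A\xi+H_{pp}q$ and $\dot q=-\wt A^*q$. Therefore
\begin{equation}\label{eq:lin}
\xi(t)=\Phi(t)\big(\xi(0)+C(t)\eta(0)\big),\qquad\eta(t)=K(t)\xi(t)+(\Phi(t)^*)^{-1}\eta(0).
\end{equation}
By Theorem~\ref{t:smooth}, $e^{t\vec H}(d_xc_t)$ projects to $\gamma(t)$ for all $x$ near $x_0$. Differentiate this identity at $x_0$ in a direction $v$. The solution with $\xi(0)=v$ and $\eta(0)=(\Hess_{x_0}c_t)v$ must have $\xi(t)=0$. Thus $\id+C(t)\Hess_{x_0}c_t=0$.
\end{proof}

We will use the elementary identity
\begin{equation}\label{eq:sup}
v^*C^{-1}v=\sup_{\eta\neq0}\frac{\langle\eta,v\rangle^2}{\eta^*C\eta},
\end{equation}
valid for every positive definite matrix $C$.

\subsection{The graded limit}
Let $\gamma$ be ample. Consider the space of vector-valued polynomials
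\[
\PP=W_1\oplus sW_2\oplus\dots\oplus s^{m-1}W_m\subset L^2([0,1],\R^r).
\]

\begin{proposition}\label{p:limit}
There is a family $\Gamma(t)$ of positive definite matrices, smooth for small $t\geq0$, such that
\begin{equation}\label{eq:Gamma}
\det C(t)=t^{\gd_\lam}\det\Gamma(t),\qquad t\,v^*C(t)^{-1}v=v^*\Gamma(t)^{-1}v\quad\text{for }v\in\distr_{x_0}.
\end{equation}
Moreover, for $w\in W_1$,
\begin{equation}\label{eq:kernel}
\langle\Qz_\lam w|w\rangle=\sup_{\varphi\in\PP\setminus\{0\}}\frac{\langle\varphi(0),w\rangle^2}{\|\varphi\|^2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $Z_i$ be a complement of the annihilator of $\DD^i$ in the annihilator of $\DD^{i-1}$. Then $T_{x_0}^*M=Z_1\oplus\dots\oplus Z_m$, and $Z_i$ is dual to $\DD^i/\DD^{i-1}$. For $\eta\in Z_i$, Proposition~\ref{p:gram} and Taylor's formula give
\[
V(t)^*\eta=t^{i-1}g_\eta(t),\qquad g_\eta\text{ smooth},\qquad g_\eta(0)=\frac{\sigma_i^*\eta}{(i-1)!}.
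\]
The map $\eta\mapsto g_\eta(0)$ is an isomorphism from $Z_i$ onto $W_i$.

Define a linear map $\mathcal E_t:T_{x_0}^*M\to L^2([0,1],\R^r)$ by $(\mathcal E_t\eta)(s)=s^{i-1}g_\eta(ts)$ for $\eta\in Z_i$. It is smooth in $t\geq0$, and $\mathcal E_0$ is an isomorphism onto $\PP$. Hence $\Gamma(t)=\mathcal E_t^*\mathcal E_t$ is smooth and positive definite for small $t\geq0$.

For $t>0$ let $D_t$ act on $Z_i$ as multiplication by $t^{1-i}$. Then $(\mathcal E_t\eta)(s)=V(ts)^*D_t\eta$, and so $\Gamma(t)=t^{-1}D_t^*C(t)D_t$. The spaces $Z_i$ with $i\geq2$ annihilate $\distr_{x_0}$, hence $D_t^*v=v$ for $v\in\distr_{x_0}$. This proves \eqref{eq:Gamma}.

By \eqref{eq:Q} and \eqref{eq:Gamma}, the expansion \eqref{eq:exp} holds with $\langle\Qz_\lam v|v\rangle=v^*\Gamma(0)^{-1}v$. If $v=V(0)w$ with $w\in W_1$, then $\langle\eta,v\rangle=\langle(\mathcal E_0\eta)(0),w\rangle$. Now \eqref{eq:kernel} follows from \eqref{eq:sup}.
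\end{proof}

\begin{remark}\label{r:curv}
The same argument shows that, as quadratic forms on $\distr_{x_0}$, the curvature $\RR_\lam$ is $-3$ times the coefficient of $t^2$ in $\Gamma(t)^{-1}$. If $\Gamma(t)=\Gamma_0+t\Gamma_1+t^2\Gamma_2+O(t^3)$, then
\[
\langle\RR_\lam v|v\rangle=3\,v^*\Gamma_0^{-1}\big(\Gamma_2-\Gamma_1\Gamma_0^{-1}\Gamma_1\big)\Gamma_0^{-1}v .
\]
This is a formula in coordinates. We do not construct a canonical frame at non-equiregular times.
\end{remark}

\section{Asymptotics of the Jacobi curve: ample case}\label{s:ample}

\subsection{A vector-valued M\"untz formula}
Distances in this subsection are taken in $L^2([0,1],\R^r)$.

\begin{lemma}\label{l:step}
Let $P$ be an orthogonal projection of $\R^r$, let $i\geq2$, and put $b(a)=\id-\frac{2i-1}{a+i}P$. Define a linear operator $T$ on $\R^r$-valued polynomials by $T(s^aw)=s^ab(a)w$. Then
\[
\|T\varphi\|=\dst(\varphi,\,s^{i-1}\im P)\qquad\text{for every polynomial }\varphi .
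\]
\end{lemma}

\begin{proof}
For $a,c\geq0$ we have
\[
b(a)b(c)=\id-\frac{(2i-1)(a+c+1)}{(a+i)(c+i)}P ,
\]
and therefore
\[
\langle T(s^aw),T(s^cw')\rangle=\frac{\langle w,w'\rangle}{a+c+1}-(2i-1)\frac{\langle Pw,Pw'\rangle}{(a+i)(c+i)} .
\]
By bilinearity,
\[
\|T\varphi\|^2=\|\varphi\|^2-(2i-1)\Big|\int_0^1s^{i-1}P\varphi(s)\,ds\Big|^2 .
\]
Since $\int_0^1s^{2i-2}ds=1/(2i-1)$, the subtracted term is the squared norm of the orthogonal projection of $\varphi$ onto $s^{i-1}\im P$.
\end{proof}

\begin{lemma}\label{l:muntz}
Let $W_2,\dots,W_m$ be any subspaces of $\R^r$, and define $G$ by \eqref{eq:rec} and \eqref{eq:G}. Then
\[
\dst\big(w,\ sW_2\oplus\dots\oplus s^{m-1}W_m\big)=|G^{-1}w|,\qquad\forall\,w\in\R^r .
\]
\end{lemma}

\begin{proof}
Let $T_i$ be the operator of Lemma~\ref{l:step} for $P=P_i$. Put $\mathcal T_i=T_i\cdots T_2$, so that $\mathcal T_i(s^aw)=s^aB_i(a)w$, and put $\PP_i=sW_2\oplus\dots\oplus s^{i-1}W_i$. We claim that $\|\mathcal T_i\varphi\|=\dst(\varphi,\PP_i)$ for every polynomial $\varphi$. This is clear for $i=1$, where $\mathcal T_1$ is the identity and $\PP_1=0$. If it holds for $i-1$, then
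\begin{align*}
\dst(\varphi,\PP_i)&=\min_{w\in W_i}\dst(\varphi-s^{i-1}w,\PP_{i-1})=\min_{w\in W_i}\|\mathcal T_{i-1}\varphi-s^{i-1}B_{i-1}(i-1)w\|\\
&=\dst(\mathcal T_{i-1}\varphi,\,s^{i-1}\im P_i)=\|\mathcal T_i\varphi\| .
\end{align*}
For constant $\varphi=w$ and $i=m$ we obtain $|B_m(0)w|$. Finally, $\id-\frac{2i-1}iP_i$ is the inverse of $G_i$, so $B_m(0)=G^{-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:A}}
In \eqref{eq:kernel}, fix $\varphi(0)=w'\in W_1$ and minimize $\|\varphi\|$ first. Lemma~\ref{l:muntz} gives
\begin{equation}\label{eq:dual}
\langle\Qz_\lam w|w\rangle=\sup_{w'\in W_1\setminus\{0\}}\frac{\langle w',w\rangle^2}{|G^{-1}w'|^2}.
\end{equation}
By \eqref{eq:sup}, applied on $W_1$, this is \eqref{eq:main}.

The operator $G_i$ is multiplication by $-\frac i{i-1}$ on $\im P_i$, and the identity on $\ker P_i$. Hence
\begin{equation}\label{eq:Gi}
|z|\leq|G_iz|\leq\frac i{i-1}|z| ,
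\end{equation}
with equality on the right if and only if $z\in\im P_i$. Let $i_1<\dots<i_q$ be the indices $i\geq2$ with $d_i>0$. Then $q\leq n-k$ and $i_\ell\geq\ell+1$. Therefore
\begin{equation}\label{eq:prod}
\prod_{j=1}^{\ell}\frac{i_j}{i_j-1}\leq\prod_{j=1}^\ell\frac{j+1}j=\ell+1,\qquad 0\leq\ell\leq q .
\end{equation}
Together with \eqref{eq:main} and \eqref{eq:Gi}, this proves \eqref{eq:bounds}.

For optimality, fix $d_1,\dots,d_m$ and let $W_i$ be spanned by the first $d_i$ vectors of an orthonormal basis $e_1,\dots,e_r$. All the matrices in \eqref{eq:rec} are then diagonal, and $\im P_i=W_i$. The vector $e_1$ is an eigenvector of $\Qz_\lam$ which attains the first upper bound. For $d_2=\dots=d_m=1$ it also attains the second. These symbols occur by Lemma~\ref{l:real} below.

Assume now that $\dim\distr$ is constant along $\gamma$. Then $W_i\subset W_1$ by Lemma~\ref{l:symbol}(b), and by induction $\im P_i\subset W_1$. So $G$ preserves $W_1$ and is the identity on its orthogonal complement. Hence \eqref{eq:main} reads $\Qz_\lam=GG^*|_{W_1}$, which gives the first expression in \eqref{eq:det}. The second follows by substituting $d_i=(n-k_{i-1})-(n-k_i)$ and collecting factors. \qed

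\subsection{Proof of Theorem~\ref{t:B}}
Let $G_{<i}=G_2\cdots G_{i-1}$, with $G_{<2}=\id$. Since $G_i^2=\id+\frac{2i-1}{(i-1)^2}P_i$, we have by induction
\[
GG^*=\id+\sum_{i=2}^m\frac{2i-1}{(i-1)^2}\,G_{<i}P_iG_{<i}^* .
\]
Extending the supremum in \eqref{eq:dual} to all of $\R^r$ gives $\langle\Qz_\lam w|w\rangle\leq|G^*w|^2$. Let $\Pi$ be the orthogonal projection onto $W_1$, and let $\{e_{i\alpha}\}_\alpha$ be an orthonormal basis of $\im P_i$. Taking the trace over $W_1$, we obtain
\begin{equation}\label{eq:trace}
\tr\Qz_\lam\leq k+\sum_{i=2}^m\frac{2i-1}{(i-1)^2}\sum_{\alpha=1}^{d_i}|\Pi G_{<i}e_{i\alpha}|^2 .
\end{equation}
By \eqref{eq:Gi}, $\|G_{<i}\|\leq i-1$. Hence $\tr\Qz_\lam\leq\gd_\lam$.

For $i=i_\ell$, the estimate \eqref{eq:prod} gives the better bound $\|G_{<i}\|\leq\ell$. Also $\frac{2i-1}{(i-1)^2}\leq\frac{2\ell+1}{\ell^2}$, because $i-1\geq\ell$. The $d_{i_\ell}$ are positive integers with sum $n-k$, so
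\[
\tr\Qz_\lam\leq k+\sum_{\ell=1}^q(2\ell+1)d_{i_\ell}\leq k+\sum_{p=1}^{n-k}(2p+1)=(n-k+1)^2+k-1 .
\]

(i)$\Rightarrow$(iii). If $\tr\Qz_\lam=\gd_\lam$, then \eqref{eq:trace} forces $|\Pi G_{<i}e|=i-1$ for each basis vector $e=e_{i\alpha}$. So equality holds in \eqref{eq:Gi} for each factor of $G_{<i}$. The last factor gives $e\in\im P_{i-1}$, and then $G_{i-1}e$ is a multiple of $e$. Continuing, $e\in\im P_j$ for all $2\leq j<i$, and $G_{<i}e=\pm(i-1)e$. It follows that $\Pi e=e$. Thus $W_1\supset\im P_2\supset\dots\supset\im P_m$. The operator $B_{i-1}(i-1)$ then acts on $\im P_i$ as a non-zero scalar, so $W_i=\im P_i$ by \eqref{eq:rec}.

(iii)$\Rightarrow$(ii). Choose an orthonormal basis such that $W_i$ is spanned by $e_1,\dots,e_{d_i}$. As above, $\im P_i=W_i$ and $G$ is diagonal. For $a\leq k$ we have $e_a\in W_i$ if and only if $i\leq n_a$. Hence
\[
Ge_a=\pm\prod_{i=2}^{n_a}\frac i{i-1}\,e_a=\pm n_ae_a ,
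\]
and $\Qz_\lam e_a=n_a^2e_a$ by \eqref{eq:main}.

(ii)$\Rightarrow$(i). We have $\sum_an_a^2=\sum_a\sum_{i\leq n_a}(2i-1)=\gd_\lam$. \qed

\section{Realization of the spectra}\label{s:real}

\subsection{Every symbol occurs}

\begin{lemma}\label{l:real}
Let $W_1,\dots,W_m$ be subspaces of $\R^r$ with $W_1\neq0$, and let $n=\sum_i\dim W_i$.
\begin{itemize}
\item[(a)] There is a polynomial affine system on $\R^n$, with cost $\frac12|u|^2$, having an ample geodesic with symbol $(W_1,\dots,W_m)$.
\item[(b)] There is a polynomial sub-Riemannian structure on $\R^{n+1}$, with control space $\R\oplus\R^r$, having an ample geodesic with symbol $(\R\oplus W_1,W_2,\dots,W_m)$.
\end{itemize}
If $W_1=\R^r$, both distributions have constant rank.
\end{lemma}

\begin{proof}
Let $\Omega(t)$ be the $n\times r$ matrix with rows $t^{i-1}w^*$, where $i=1,\dots,m$ and $w$ runs over a basis of $W_i$. These rows are linearly independent polynomials. Hence, at every $t$, the columns of the derivatives $\Omega^{(j)}(t)$, $j\geq0$, span $\R^n$.

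For (a), take $\dot z=e_1+\Omega(z_1)u$. The fields $(\mathrm{ad}f_0)^jf_a$ are the columns of $\Omega^{(j)}(z_1)$, so the system is bracket generating. The Hamiltonian is $p_1+\frac12|\Omega(z_1)^*p|^2$. The covector $p=0$ gives the geodesic $z(t)=te_1$, with $u=0$. Along it $A=0$ and $F=\Omega$, and the symbol is the required one.

For (b), take $\dot x=u_0$ and $\dot y=\Omega(x)u$. This structure is bracket generating for the same reason. The curve $(t,0)$ is a geodesic with covector $dx$, and along it $A=0$ and $F=\diag(1,\Omega)$.

If $W_1=\R^r$, the first $r$ rows of $\Omega$ form a constant invertible matrix.
\end{proof}

\subsection{Proof of Theorem~\ref{t:C}}
By Theorem~\ref{t:A} and Lemma~\ref{l:real}(a), part (i) is a problem in linear algebra. We must find the spectra of the compression of $(GG^*)^{-1}$ to $W_1$, when $W_1,\dots,W_m$ range over all subspaces of $\R^r$ of the given dimensions. We proceed in three steps.

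\emph{Step 1: the projections are arbitrary.} Let $P_2,\dots,P_m$ be any orthogonal projections of ranks $d_2,\dots,d_m$. Define $B_i(a)$ by the second formula in \eqref{eq:rec}, and set $W_i=B_{i-1}(i-1)^{-1}\im P_i$. Then \eqref{eq:rec} returns the given projections. The subspace $W_1$ can be chosen independently of them.

\emph{Step 2: the spectra of $GG^*$.} For $i=2,\dots,m$, let $A_i$ be a real $r\times r$ matrix such that $A_iA_i^*$ has the eigenvalue $(\frac i{i-1})^2$ with multiplicity $d_i$, and all its other eigenvalues equal $1$. The matrices $G_i$ are of this kind. Conversely, $A_iA_i^*=G_i^2$ for a suitable projection $P_i$ of rank $d_i$, and then $A_i=G_iO_i$ with $O_i$ orthogonal. Moving the orthogonal factors to the right only conjugates the projections. So $A_2\cdots A_m=GO$, where $G$ has the form \eqref{eq:G} and $O$ is orthogonal.

The operators $GG^*$ therefore have the same spectra as the matrices $(A_2\cdots A_m)(A_2\cdots A_m)^*$. Apply Theorem~\ref{t:AMW} to $A_2,\dots,A_m$ and to the inverse of their product. It shows that the spectra of the operators $\log(GG^*)$ are exactly the spectra of the sums \eqref{eq:sum}. By Theorem~\ref{t:horn} they form a convex polytope $\Sigma\subset\R^r$.

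\emph{Step 3: compression.} Fix $G$, and let $\alpha_1\geq\dots\geq\alpha_r$ be the spectrum of $\log(GG^*)$. Apply Theorem~\ref{t:FP} to $(GG^*)^{-1}$, and then the decreasing map $x\mapsto-\log x$. As $W_1$ varies, the spectrum $\beta_1\geq\dots\geq\beta_k$ of $\log\Qz_\lam$ ranges exactly over the solutions of
\begin{equation}\label{eq:inter}
\alpha_a\geq\beta_a\geq\alpha_{a+r-k},\qquad a=1,\dots,k .
\end{equation}
By the same theorem, \eqref{eq:inter} describes the spectra of the compressions of a sum \eqref{eq:sum} with spectrum $\alpha$. The family of these sums is invariant under orthogonal conjugation, so every such compression is an upper left block. Thus the set of spectra of $\log\Qz_\lam$ is $\Horn_r(k,d_2,\dots,d_m)$. It is the projection of the polytope $\{(\alpha,\beta):\alpha\in\Sigma\text{ and \eqref{eq:inter} holds}\}$, hence it is a convex polytope. This proves (i).

For (ii), write $\cb_{x_0}=\R u(0)\oplus U'$, where $U'=u(0)^\perp$. By Lemma~\ref{l:symbol}(c), $W_1=\R u(0)\oplus W_1'$ and $W_1',W_2,\dots,W_m\subset U'$. Hence $\Qz_\lam=1\oplus\Qz'$, where $\Qz'\geq\id$ is given by \eqref{eq:main} for the sequence $(W_1',W_2,\dots,W_m)$ in $U'$. By Lemma~\ref{l:real}(b) this sequence is arbitrary. Steps 1--3, with $r-1$ and $k-1$ in place of $r$ and $k$, give (ii).

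In constant rank all the $W_i$ lie in $W_1$, so we may replace $\cb_{x_0}$ by $W_1$. The converse follows from the last assertion of Lemma~\ref{l:real}. \qed

\section{Non-ample geodesics: proof of Theorem~\ref{t:D}}\label{s:flat}

\subsection{A normal form}
Since $2H(\lam)=1$, a hypersurface through $x_0$ tangent to $\ker\lam$ is non-characteristic for the equation $2H(da)=1$. The method of characteristics gives a smooth solution $a$ near $x_0$, with $a(x_0)=0$ and $d_{x_0}a=\lam$. Its horizontal gradient $Y_0$ is a unit field, $Y_0a=1$, and $\gamma$ is the integral curve of $Y_0$ from $x_0$. The control $\bar u(da)$ is a unit section of $\cb$; complete it to an orthonormal frame. The corresponding fields $Y_0,Y_1,\dots,Y_{r-1}$ satisfy $Y_ba=0$ for $b\geq1$.

Take as coordinates $x=a$ and $n-1$ independent first integrals $y_1,\dots,y_{n-1}$ of $Y_0$, vanishing at $x_0$. Then
\begin{equation}\label{eq:nf}
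Y_0=\partial_x,\qquad Y_b=\sum_{\alpha=1}^{n-1}\omega_{\alpha b}(x,y)\,\partial_{y_\alpha},\qquad b=1,\dots,r-1 .
\end{equation}
For \emph{any} smooth matrix $\omega$, the Hamiltonian of \eqref{eq:nf} is $\frac12(p_x^2+|\omega^*p_y|^2)$, and $\gamma(t)=(t,0)$ is a geodesic with lift $dx$. Along this lift, $A$ and all second derivatives of $H$ involving a position variable vanish. In the notation of Section~\ref{s:jacobi}, $K=0$, $\Phi=\id$ and
\[
V(t)=F(t)=\diag(1,\Omega(t)),\qquad\Omega(t)=\omega(t,0).
\]

Since $\gamma$ is not ample, the covectors $\eta$ for which $\Omega(t)^*\eta$ is flat at $t=0$ form a space of dimension $q\geq1$. After a linear change of $y$, the last $q$ rows of $\Omega$ are flat, and no non-trivial combination of the other rows is flat. Since $\dim\distr_{x_0}\geq2$, we have $\Omega(0)\neq0$. So we may assume that the first row $g(t)$ satisfies $g(0)\neq0$.

\subsection{The perturbation}
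Set $t_1=1$, and choose recursively
\begin{equation}\label{eq:tj}
0<t_{j+1}\leq\min\Big\{\frac{t_j}4,\ \frac1j\Big(1+\int_{t_j}^1\psi\Big)^{-1}\Big\}.
\end{equation}
Let $\rho$ be a smooth non-decreasing function, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,+\infty)$. Define
\[
\chi(t)=\sum_{j\geq1}e^{-1/t_{j+1}}\rho(t/t_{j+1}).
\]
The series converges uniformly with all its derivatives. The function $\chi$ is non-decreasing, vanishes for $t\leq0$, and is positive for $t>0$. In particular it is flat at $0$. On $[2t_{j+1},t_j]$ it equals a constant $\chi_j>0$.

Let $\wt\Omega$ be obtained from $\Omega$ by replacing the last $q$ rows with $\chi(t)\,t^l g(t)$, for $l=0,\dots,q-1$. Consider the structure \eqref{eq:nf} with the matrix
\[
\wt\omega(x,y)=\omega(x,y)+\wt\Omega(x)-\Omega(x).
\]
It has the same infinite jet at $x_0$ as the original structure, so it is bracket generating near $x_0$. From now on $V$, $C$ and $\QQ_\lam$ refer to it.

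The rows of $\wt\Omega$ are linearly independent on every interval $[0,\eps]$. Indeed, in a vanishing combination the part coming from the first $n-1-q$ rows is flat, so its coefficients are zero. The remaining part is $\chi g$ times a polynomial, and this polynomial must vanish. The linearised system $\dot\xi=V(t)u$ is therefore controllable on every $[0,\eps]$, and $\gamma$ is strongly normal.

\subsection{The lower bound}
Let $\eta_j=dy_1-\chi_j^{-1}dy_{n-q}$, and let $v=V(0)(0,g(0))^*\in\distr_{x_0}$. Then
\[
\eta_j^*V(t)=\big(0,\,(1-\chi(t)/\chi_j)\,g(t)\big),\qquad\langle\eta_j,v\rangle=|g(0)|^2 .
\]
The factor $1-\chi/\chi_j$ takes values in $[0,1]$ on $[0,t_j]$, and vanishes on $[2t_{j+1},t_j]$. For large $j$ this gives $\eta_j^*C(t_j)\eta_j\leq4|g(0)|^2t_{j+1}$. By \eqref{eq:sup} and \eqref{eq:tj},
\begin{equation}\label{eq:lower}
v^*C(t_j)^{-1}v\geq\frac{|g(0)|^2}{4t_{j+1}}\geq\frac{|g(0)|^2}4\,j\Big(1+\int_{t_j}^1\psi\Big).
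\end{equation}
Suppose that $\|\QQ_\lam(t)\|/\psi(t)$ were bounded on some interval $(0,\eps]$. Integrating \eqref{eq:Q} from $t_j$ to $\eps$ would bound the left side of \eqref{eq:lower} by a constant multiple of $1+\int_{t_j}^1\psi$. This is impossible as $j\to\infty$. \qed

\section{Sub-Laplacian and Jacobi curves}\label{s:lapl}

We prove Proposition~\ref{p:lapl}. In a chart, there is a smooth vector field $Y$ such that
\[
\Delta_\mu\phi=\sum_{a=1}^r\Hess\phi(f_a,f_a)+\langle d\phi,Y\rangle .
\]
By Lemma~\ref{l:symbol}(a), the sum at $x_0$ is the trace of $\Hess\phi$ on $\distr_{x_0}$. Now $\f_t=-tc_t$ and $d_{x_0}c_t=\lam$. Propositions~\ref{p:gram} and~\ref{p:limit} give
\[
\Delta_\mu\f_t|_{x_0}=\tr\big(\Gamma(t)^{-1}|_{\distr_{x_0}}\big)-t\langle\lam,Y\rangle .
\]
The first expansion follows from Remark~\ref{r:curv}.

For the second one, Theorem~\ref{t:smooth} says that the differential of $y\mapsto S_t(x_0,y)$ is the final covector of the geodesic from $x_0$ to $y$. Its Hessian at $\gamma(t)$ therefore maps $\xi(t)$ to $\eta(t)$, for the solutions \eqref{eq:lin} with $\xi(0)=0$. So this Hessian is $K+(\Phi^*)^{-1}C^{-1}\Phi^{-1}$. Since $V=\Phi^{-1}F$ and $\f_0=tS_t(x_0,\cdot)$,
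\[
\Delta_\mu\f_0|_{\gamma(t)}=t\tr\big(V^*C^{-1}V\big)+O(t)=t\,\frac d{dt}\log\det C(t)+O(t).
\]
By \eqref{eq:Gamma} this equals $\gd_\lam+O(t)$. \qed

\appendix

\section{Three results of matrix analysis}\label{a:matrix}

\begin{theorem}[{\cite[Thm.~4.2]{AMW}; the complex case is due to \cite{Kl2}}]\label{t:AMW}
Let $\alpha^1,\dots,\alpha^N\in\R^r$. The following are equivalent:
\begin{itemize}
\item[(a)] there are real $r\times r$ matrices $A_j$ with $A_1\cdots A_N=\id$, such that $\log(A_jA_j^*)$ has spectrum $\alpha^j$;
\item[(b)] there are real symmetric matrices with spectra $\alpha^1,\dots,\alpha^N$ and sum zero;
\item[(c)] there are Hermitian matrices with spectra $\alpha^1,\dots,\alpha^N$ and sum zero.
\end{itemize}
\end{theorem}

\begin{theorem}[\cite{Kl1}; see also \cite{Fulton}]\label{t:horn}
The ordered spectra of the sums of $N$ Hermitian $r\times r$ matrices with prescribed spectra form a convex polytope. The same polytope is obtained from real symmetric matrices.
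\end{theorem}

\begin{theorem}[Cauchy; Fan and Pall \cite{FP}]\label{t:FP}
Let $X$ be a real symmetric matrix with eigenvalues $\alpha_1\geq\dots\geq\alpha_r$. The compression of $X$ to some $k$-dimensional subspace of $\R^r$ has eigenvalues $\beta_1\geq\dots\geq\beta_k$ if and only if $\alpha_a\geq\beta_a\geq\alpha_{a+r-k}$ for $a=1,\dots,k$.
\end{theorem}

\begin{thebibliography}{AMW01}

\bibitem[ABP19]{ABP} A.~Agrachev, D.~Barilari and E.~Paoli, \emph{Volume geodesic distortion and Ricci curvature for Hamiltonian dynamics}, Ann. Inst. Fourier \textbf{69} (2019); arXiv:1602.08745.

\bibitem[ABR18]{ABR} A.~Agrachev, D.~Barilari and L.~Rizzi, \emph{Curvature: a variational approach}, Mem. Amer. Math. Soc. \textbf{256} (2018), no.~1225; arXiv:1306.5318.

\bibitem[AMW01]{AMW} A.~Alekseev, E.~Meinrenken and C.~Woodward, \emph{Linearization of Poisson actions and singular values of matrix products}, Ann. Inst. Fourier \textbf{51} (2001); arXiv:math/0012112.

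\bibitem[BR20]{BR} D.~Barilari and L.~Rizzi, \emph{Bakry--\'Emery curvature and model spaces in sub-Riemannian geometry}, Math. Ann. \textbf{377} (2020); arXiv:1906.08307.

\bibitem[BHS65]{BHS} A.~Brown, P.~R.~Halmos and A.~L.~Shields, \emph{Ces\`aro operators}, Acta Sci. Math. (Szeged) \textbf{26} (1965), 125--137.

\bibitem[FP57]{FP} K.~Fan and G.~Pall, \emph{Imbedding conditions for Hermitian and normal matrices}, Canad. J. Math. \textbf{9} (1957), 298--304.

\bibitem[FL17]{FL} E.~Fricain and P.~Lef\`evre, \emph{$L^2$-M\"untz spaces as model spaces}, arXiv:1706.03347.

\bibitem[Ful00]{Fulton} W.~Fulton, \emph{Eigenvalues, invariant factors, highest weights, and Schubert calculus}, Bull. Amer. Math. Soc. \textbf{37} (2000), 209--249.

\bibitem[Gro20]{Grong} E.~Grong, \emph{Affine connections and curvature in sub-Riemannian geometry}, arXiv:2001.03817.

\bibitem[Kly98]{Kl1} A.~A.~Klyachko, \emph{Stable bundles, representation theory and Hermitian operators}, Selecta Math. (N.S.) \textbf{4} (1998), 419--445.

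\bibitem[Kly00]{Kl2} A.~A.~Klyachko, \emph{Random walks on symmetric spaces and inequalities for matrix spectra}, Linear Algebra Appl. \textbf{319} (2000), 37--59.

\bibitem[Mun17]{Munive} I.~H.~Munive, \emph{Sub-Riemannian curvature of Carnot groups with rank-two distributions}, J. Dyn. Control Syst. \textbf{23} (2017); arXiv:1605.07530.

\bibitem[Pot55]{Potapov} V.~P.~Potapov, \emph{The multiplicative structure of $J$-contractive matrix functions}, Trudy Moskov. Mat. Ob\v{s}\v{c}. \textbf{4} (1955), 125--236.

\bibitem[RZ26]{RZ} L.~Rizzi and Y.~Zhang, \emph{A two-step ideal sub-Riemannian structure with no measure contraction properties}, arXiv:2609.29698.

\bibitem[ZL09]{ZL} I.~Zelenko and C.~Li, \emph{Differential geometry of curves in Lagrange Grassmannians with given Young diagram}, Differential Geom. Appl. \textbf{27} (2009), 723--742.

\end{thebibliography}

\end{document}
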